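\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}
\title[From Mazur type manifolds to plumbings]{From Some Mazur Type Manifolds to Plumbings in Four Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Akbulut and Karakurt that the Mazur type manifold $W_n(2n+1)$ shares its boundary with an almost rational plumbing. One handle slide turns the surgery link into a closed $3$--braid, and three Rolfsen twists turn the braid into a chain of four unknots. The plumbing graph is read off from the four surgery coefficients. The same four moves work for every $n$.
\end{abstract}

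\maketitle

\section{Mazur Type Manifolds and Plumbings}

Two unknots with linking number $\pm1$ describe a contractible $4$--manifold, said to be of Mazur type, once we regard one of them as a $1$--handle and attach a $2$--handle along the other. For $n\geq 1$, place three vertical bands side by side, with $2n$, $1$ and $2n+2$ right-handed half twists. Join their upper ends to one disk in the plane of the page, and their lower ends to another. The boundary of the resulting surface $F$ is the pretzel link $L_n=P(2n,1,2n+2)$ of Figure \ref{fig:link}. Its outer component $K$ runs along one edge of the left band and one edge of the right band. Its inner component $J$ runs along the other four edges. A dot on one component and the framing $k$ on the other give the manifold $W_n(k)$. For $k=0$ these are the corks of Akbulut and Yasui, \cite{AY}.

\begin{figure}[h]
\begin{tikzpicture}[scale=0.9]
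\begin{scope}
 \foreach \s in {1,-1}{
 \begin{scope}[yscale=\s]
  \draw[very thick,rounded corners] (0,0.4)--(0,1.6)--(5,1.6)--(5,0.4);
  \draw[dashed,rounded corners] (0.35,0.4)--(0.35,1.35)--(4.65,1.35)--(4.65,0.4);
  \draw[semithick,rounded corners] (1,0.4)--(1,1)--(2,1)--(2,0.4);
  \draw[semithick,rounded corners] (3,0.4)--(3,1)--(4,1)--(4,0.4);
 \end{scope}}
 \draw[semithick] (3,-0.4) to[out=90,in=-90] (2,0.4);
 \fill[white] (2.5,0) circle (0.2);
 \draw[semithick] (2,-0.4) to[out=90,in=-90] (3,0.4);
 \draw (-0.25,-0.4) rectangle (1.25,0.4); \node at (0.5,0) {$n$};
 \draw (3.75,-0.4) rectangle (5.25,0.4); \node at (4.5,0) {$n+1$};
 \node at (-0.35,1.3) {$K$}; \node at (3.5,0.7) {$J$};
\end{scope}
\draw[->] (5.7,0)--(6.7,0);
\begin{scope}[xshift=7.5cm]
 \draw[very thick,rounded corners]
   (0,0.4)--(0,1.6)--(4,1.6)--(4,-1.6)--(0,-1.6)--(0,-0.4);
 \foreach \s in {1,-1}{
 \begin{scope}[yscale=\s]
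  \draw[semithick,rounded corners] (0.5,0.4)--(0.5,1.3)--(3,1.3)--(3,0.4);
  \draw[semithick,rounded corners] (1,0.4)--(1,1)--(2,1)--(2,0.4);
 \end{scope}}
 \draw[semithick] (3,-0.4) to[out=90,in=-90] (2,0.4);
 \fill[white] (2.5,0) circle (0.2);
 \draw[semithick] (2,-0.4) to[out=90,in=-90] (3,0.4);
 \draw (-0.25,-0.4) rectangle (1.25,0.4); \node at (0.5,0) {$n$};
 \node at (-0.35,1.3) {$K$}; \node at (3.4,0.8) {$J'$};
\end{scope}
\end{tikzpicture}
\caption{The link $L_n$ before and after the slide. Boxes count right-handed full twists. The dashed curve is the push-off $K^*$ of $K$ into $F$.}
\label{fig:link}
\end{figure}

This note gives a short proof of the theorem of Akbulut and Karakurt, \cite{AK}, which identifies $\partial W_n(2n+1)$ with the boundary of an almost rational plumbing (Theorem \ref{thm:main} below). Their proof is a sequence of handlebody pictures, drawn for $n=3$. These plumbed manifolds go back to Maruyama, \cite{M}. See \cite{S} for the history, and for a proof by repeated blow-downs that they bound some Mazur type manifold. See \cite{Y} for a list of all exceptional integral surgeries on $L_n$.

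Our first move is not new. Ichihara \cite[proof of Claim 3]{I}, following Wu \cite{W} and Goda, Hayashi and Song \cite{GHS}, uses this kind of slide to show that certain surgeries on one component of a two-bridge link give exteriors of cables of torus knots in lens spaces. What we add is that, in the pretzel picture, the slide leaves a closed $3$--braid which can be undone at once, with all of its coefficients in view.

We shall use three standard moves on surgery diagrams, \cite[Sections 5.1 and 5.3]{GS}. None of them changes the oriented $3$--manifold.

\begin{enumerate}
\item \emph{Handle slide.} Let $J$ and $K$ be oriented components with integer coefficients $j$ and $k$, and let $K^*$ be the parallel of $K$ with $\lk(K,K^*)=k$. Replace $J$ by an oriented band sum of $J$ and $K^*$, with coefficient $j+k+2\,\lk(J,K)$.
\item \emph{Rolfsen twist.} Let $U$ be an unknotted component with coefficient $r$, or a newly added unknot with $r=\infty$. Put $t\in\mathbb{Z}$ right-handed full twists in the strands passing through $U$. Then $r$ becomes $1/(t+1/r)$, and $t\,\lk(U,C)^2$ is added to the coefficient of every other component $C$.
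\item \emph{Inverse slam-dunk.} Write $[a_1,\dots,a_s]=a_1-1/[a_2,\dots,a_s]$, where the $a_i$ are integers and $[a_s]=a_s$. Replace a coefficient $[a_1,\dots,a_s]$ by $a_1$, and attach to that component a chain of successive meridians with coefficients $a_2,\dots,a_s$.
\end{enumerate}

The middle crossing of $L_n$ and either neighboring column form a rational tangle, so $L_n$ is a two-bridge link. The components of a two-bridge link can be interchanged by an isotopy, \cite[Chapter 12]{BZ}, so it does not matter which one carries the dot. Thus $\partial W_n(k)$ is surgery on $L_n$ with coefficient $0$ on $J$ and $k$ on $K$.

Let $\sigma_1,\sigma_2$ be the positive generators of the $3$--strand braid group, and let $\Delta^2=(\sigma_1\sigma_2)^3$ be the full twist.

\begin{prop}\label{prop:braid}
The manifold $\partial W_n(2n+1)$ is surgery on the closure of $\Delta^{2n}\sigma_2$, with coefficient $2n+1$ on the one-strand component $K$ and $2n-1$ on the two-strand component $J'$.
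\end{prop}

\begin{proof}
(Compare \cite{I}.) Push $K$ into $F$ to get a parallel $K^*$. It winds around $K$ once for each full twist of the left and right bands, so $\lk(K,K^*)=n+(n+1)$. This is the coefficient of $K$. Hence we may slide $J$ over $K$, forming the band sum along the strip of the right band of $F$ which lies between $J$ and $K^*$. Call the new curve $J'$.

The band sum erases both long sides of the strip. So $K$ is the only strand remaining in the right column, and we pull it straight. The left column has three strands with $n$ full twists. They close up by nested arcs on their right, and the inner two cross once, in the middle column. This is the closure of $\Delta^{2n}\sigma_2$; see Figure \ref{fig:link}.

Orient $J$ and $K$ to be parallel in the left band. Because of the middle crossing they are antiparallel in the right band. Therefore the band sum respects orientations, $\lk(J,K)=n-(n+1)=-1$, and $J'$ has coefficient $0+(2n+1)-2=2n-1$.
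\end{proof}

Next we undo the braid.

\begin{prop}\label{prop:chain}
The manifold $\partial W_n(2n+1)$ is surgery on a linear chain of four unknots, with coefficients, in order,
$$-(2n+3),\qquad -\frac12,\qquad -3-\frac1n,\qquad -1-\frac1n .$$
\end{prop}

\begin{proof}
Add the braid axis $A$, which links $K$ once and $J'$ twice, and twist $-n$ times along it. This removes $\Delta^{2n}$. Now $K$ is a meridian of $A$, which we shrink to be small, and $J'$ is the closed $2$--braid about $A$ with one positive crossing. So in the sphere $|x|^2+|y|^2=2$ of $\mathbb{C}^2$ we may take
$$A=\{x=0\},\qquad J'=\{(e^{2i\theta},e^{i\theta}):\theta\in\mathbb{R}\}.$$

Add the unknot $B=\{y=0\}$. Its complement is a solid torus with coordinates $x$ and $\theta=\arg y$, in which $A$ and $J'$ are the strands $x=0$ and $x=e^{2i\theta}$. They form a closed $2$--braid about $B$ with two right-handed full twists. Twisting $-2$ times along $B$ turns them into two unlinked meridians of $B$, and $K$ remains a meridian of $A$. We now have the chain $J',B,A,K$.

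Finally twist $-1$ times along $K$. Only one strand passes through $K$, so the link is unchanged. By rule (2), the coefficients change as follows.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
 & J' & B & A & K\\ \hline
\text{Proposition \ref{prop:braid}} & 2n-1 & & \infty & 2n+1\\
t=-n \text{ along } A & -(2n+1) & \infty & -1/n & n+1\\
t=-2 \text{ along } B & -(2n+3) & -1/2 & -2-1/n & n+1\\
t=-1 \text{ along } K & -(2n+3) & -1/2 & -3-1/n & -1-1/n
\end{array}
$$
The last row is the assertion.
\end{proof}

Let $m(v)$ and $\delta(v)$ be the weight and the valence of a vertex $v$ in a plumbing tree. A negative definite tree with $m(v)\leq-\delta(v)$ for all $v$ is rational, \cite[Section 6]{N}. A negative definite tree is \emph{almost rational} if it can be made rational by lowering at most one weight, \cite[Definition 8.1]{N}.

\begin{thm}[Akbulut--Karakurt]\label{thm:main}
Let $n\geq1$. The tree $G_n$ of Figure \ref{fig:graph} is almost rational, and the plumbing of disk bundles over spheres along $G_n$ has oriented boundary $\partial W_n(2n+1)$.
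\end{thm}

\begin{figure}[h]
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.7pt}]
\node[v,label=above:{$-1$},label=below:{$v_0$}] (a) at (0,0) {};
\node[v,label=above:{$-4$},label=below:{$v_1$}] (b) at (1.6,0) {};
\node[v,label=left:{$-2$}] (c) at (-1.4,0.7) {};
\node[v,label=left:{$-(2n+3)$}] (d) at (-1.4,-0.7) {};
\node[v,label=above:{$-2$}] (e) at (3,0.7) {};
\node[v,label=above:{$-2$}] (f) at (5,0.7) {};
\node[v,label=below:{$-2$}] (g) at (3,-0.7) {};
\node[v,label=below:{$-2$}] (h) at (5,-0.7) {};
\draw (c)--(a)--(b)--(e)--(3.55,0.7) (4.45,0.7)--(f);
\draw (d)--(a) (b)--(g)--(3.55,-0.7) (4.45,-0.7)--(h);
\node at (4,0.7) {$\cdots$}; \node at (4,-0.7) {$\cdots$};
\node[right] at (5.4,0.7) {($n-1$ vertices)};
\node[right] at (5.4,-0.7) {($n$ vertices)};
\end{tikzpicture}
\caption{The tree $G_n$. The upper right arm is empty when $n=1$.}
\label{fig:graph}
\end{figure}

\begin{proof}
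The continued fraction $[-2,\dots,-2]$ with $s$ entries equals $-(s+1)/s$. Hence
$$-\frac12=[-1,-2],\quad
-3-\frac1n=[-4,\underbrace{-2,\dots,-2}_{n-1}],\quad
-1-\frac1n=[\underbrace{-2,\dots,-2}_{n}].$$
Expanding the coefficients of Proposition \ref{prop:chain} by rule (3) gives a framed unknot for each vertex of $G_n$ and a Hopf clasp for each edge, with $v_0=B$ and $v_1=A$. This is the standard diagram of the plumbing.

The arms of $G_n$ are negative definite. Splitting them off over $\mathbb{Q}$ leaves a form on $v_0,v_1$ with off-diagonal entry $1$ and diagonal entries
\begin{align*}
-1+\frac12+\frac1{2n+3}&=-\Big(2+\frac4{2n+1}\Big)^{-1},\\
-4+\frac{n-1}{n}+\frac n{n+1}&=-\Big(2+\frac1n+\frac1{n+1}\Big).
\end{align*}
Their product exceeds $1$ because $\frac1n+\frac1{n+1}>\frac4{2n+1}$, so $G_n$ is negative definite. After we lower $m(v_0)$ to $-3$, every vertex satisfies $m(v)\leq-\delta(v)$. So $G_n$ is almost rational.
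\end{proof}

As in \cite{AK}, the theorem gives access to Heegaard Floer homology.

\begin{cor}\label{cor:rank}
Let $Y=\partial W_n(2n+1)$. Then N\'emethi's algorithm computes $HF^+(-Y)$, and $HF^{\mathrm{red}}(-Y)$ has rank $n(n+1)(n+2)/3$.
\end{cor}

\begin{proof}
For the boundary $Y$ of an almost rational plumbing, N\'emethi gives an algorithm for $HF^+(-Y)$ and shows that this group vanishes in odd degrees, \cite[Sections 8 and 9]{N}. Our $Y$ bounds a contractible manifold, so its correction term is zero. The Euler characteristic of $HF^{\mathrm{red}}(-Y)$ is therefore $-\lambda(Y)$, where $\lambda$ is the Casson invariant, \cite{OS}. For a negative definite unimodular tree we have
$$-24\,\lambda(Y)=\sum_v\big(m(v)+3\big)+\sum_v\big(\delta(v)-2\big)D_v,$$
where $D_v$ is the absolute value of the determinant of the graph with $v$ deleted, \cite[Section 5]{NN}. For $G_n$ the first sum is $1$, and
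$$D_{v_0}=2(2n+3)(2n^2+4n+1),\qquad D_{v_1}=n(n+1)(2n+1).$$
The two leaves on the left of Figure \ref{fig:graph} have $D_v=(n+1)(n+2)(2n+1)$ and $2n+1$, and the two on the right have $D_v=2n+4$ and $2n$. The total is $8n(n+1)(n+2)$. When $n=1$ the terms $D_{v_1}$ and $2n+4$ are absent, but they are equal, so the total is unaffected.
\end{proof}

\begin{rem}
In \cite{AK} the link and the tree are specified by figures, which were not available to us; the descriptions above serve as our definitions. We have checked them against the published data. The Conway potential function of $P(2n,1,2n+2)$ is the one that Harper computes for the link of $W_n(0)$ in \cite{H}. As in \cite{AK}, the tree $G_n$ has $2n+3$ vertices, only $v_0$ has $|m(v)|<\delta(v)$, and $G_1$ is the graph of $\Sigma(2,5,7)$. The Casson invariant found above agrees, sign included, with \cite{AK} and \cite{H} for every $n$.
\end{rem}

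\section{Some Other Pretzel Surgeries Bounding Plumbings}

The slide worked because $2n+1$ is the framing that $F$ induces on $K$. Surgery with this framing caps off $F$ to a M\"obius band bounded by $J$, which accounts for the cable knots in \cite{I}. It did not matter that the linking number was $\pm1$, or that $J$ had coefficient $0$. So the same moves give plumbing graphs for a larger family.

\begin{prop}
Let $a\geq1$, $b\geq2$ and $l$ be integers. Surgery on $P(2a,1,2b)$ with coefficients $a+b$ and $l$ is the boundary of the plumbing along the tree of Figure \ref{fig:graph}, modified so that the right arms have $a-1$ and $b-1$ vertices and the weight $-(2n+3)$ becomes $l-a-b-2$.
\end{prop}

\begin{proof}
Give $K$ the coefficient $a+b$. Now $\lk(K,K^*)=a+b$ and $\lk(J,K)=a-b$. The slide of Proposition \ref{prop:braid} gives the closure of $\Delta^{2a}\sigma_2$, with coefficient $l+3a-b$ on $J'$. Twisting $-a$, $-2$ and $-1$ times along $A$, $B$ and $K$ gives the chain with coefficients
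$$l-a-b-2,\qquad -\frac12,\qquad -3-\frac1a,\qquad -\frac{b}{b-1}.$$
Rule (3) expands this chain to the stated tree.
\end{proof}

\end{document}
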